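\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cl}{\mathfrak{C}}
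\newcommand{\cut}{\mathord{\upharpoonright}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand\qedsymbol{$\blacksquare$}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\begin{document}
\title[A converse to the Amir--Lindenstrauss theorem]{A Banach space all of whose subspaces have a projectional resolution is weakly Lindel\"of determined}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove that a Banach space is weakly Lindel\"of determined if and only if each of its non-separable subspaces has a projectional resolution of the identity, and also if and only if each of its subspaces is $1$-Plichko. This is a converse to the theorems of Amir--Lindenstrauss and Valdivia, and it answers a question going back to Ond\v{r}ej Kalenda. It also yields a true form of Godefroy's conjecture: an Asplund space is weakly compactly generated precisely when the space and all its hyperplanes have $1$-norming Marku\v{s}evi\v{c} bases. The isometric hypotheses cannot be dropped: for each $\lambda<1$ we construct an Asplund space that is not weakly compactly generated, although all its subspaces are $\lambda$-Plichko and have norming Marku\v{s}evi\v{c} bases.
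\end{abstract}
\maketitle

\section{Introduction}

Much of the theory of non-separable Banach spaces rests on the theorem of Amir and Lindenstrauss \cite{AL} that weakly compactly generated (WCG) spaces have a projectional resolution of the identity (PRI). The theorem was extended in several steps, up to the class of weakly Lindel\"of determined (WLD) spaces, \cite{Valdivia}, \cite{AM}. Since this class is stable under subspaces, every non-separable subspace of a WLD space has a PRI. In fact, every subspace is $1$-Plichko, that is, it has a countably $1$-norming Marku\v{s}evi\v{c} basis (M-basis).

The projections of the space alone do not detect the WLD property, as $\ell_1(\omega_1)$ and $\C([0,\omega_1])$ show. There are two natural ways to ask for more: one can change the norm, or pass to subspaces. The first was settled by Kalenda \cite{Kalenda renorm}, who proved that a space that is $1$-Plichko in every equivalent norm is WLD. He treated the second for a class of $\C(\K)$ spaces \cite{Kalenda subspaces}, and the general question goes back to that work and to his survey \cite{Kalenda survey}.

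\begin{problem}\label{Problem} Let $\X$ be a Banach space all of whose subspaces are $1$-Plichko. Must $\X$ be WLD?
\end{problem}

Our main result is a positive answer, in a stronger form. The notions in its statement are recalled in Section \ref{Sec: prelim}.

\begin{mainth}\label{MTh: A} For a real Banach space $\X$, the following are equivalent:
\begin{enumerate}
\item $\X$ is WLD;
\item every non-separable subspace of $\X$ has a PRI;
\item every subspace of $\X$ is $1$-Plichko;
\item every subspace of $\X$ has a $1$-projectional skeleton;
\item for every subspace $\Y$ of $\X$, almost every separable subspace of $\Y$ is $1$-complemented in $\Y$.
\end{enumerate}
\end{mainth}

Thus WLD spaces form the largest class that is stable under subspaces and in which the Amir--Lindenstrauss theorem holds. The result is proved in ZFC, for all densities, and the norm of $\X$ is never changed. Notice that (v) does not ask for any compatibility between the projections.\smallskip

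Our starting point was a related question, due to Godefroy: must an Asplund space with a norming M-basis be WCG? H\'ajek, Russo, Somaglia, and Todor\v{c}evi\'c \cite{HRST} gave a counterexample, even with a $1$-norming M-basis. This leaves open what should be added to a norming M-basis in order to recover weak compactness; see also the survey \cite{HR}. The next theorem, which is the main step towards Theorem \ref{MTh: A}, shows that it is enough to look at hyperplanes.

\begin{mainth}\label{MTh: B} Let $\X$ be a real Banach space that contains no isomorphic copy of $\ell_1(\omega_1)$. Suppose that, whenever $\Y$ is $\X$ or a hyperplane of $\X$, almost every separable subspace of $\Y$ is $1$-complemented in $\Y$. Then $\X$ is WLD.

In particular, an Asplund space is WCG if and only if the space and all its hyperplanes have $1$-norming M-bases.
\end{mainth}

The proof has two ingredients. We first show that, in the absence of $\ell_1(\omega_1)$, the norm is smooth at the generic point of almost every separable subspace, in each direction Birkhoff orthogonal to that subspace. No differentiability is assumed here. We then use this to show that a space as in Theorem \ref{MTh: B} that is not WLD would satisfy Kakutani's criterion for being a Hilbert space, which is absurd.\smallskip

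Both theorems are isometric in an essential way. In particular, Godefroy's question has a negative answer even if every subspace is assumed to have a norming M-basis.

\begin{mainth}\label{MTh: C} For every $\lambda\in(0,1)$ there exists an Asplund space $\X$ that is not WCG and such that every subspace of $\X$ has an M-basis which is both norming and countably $\lambda$-norming.
\end{mainth}

The example combines the compact space of \cite{HRST} with a James-type norm, in the manner of Edgar's long James space \cite{Edgar}. We do not know whether the M-bases can be made $\lambda$-norming with $\lambda$ close to $1$. Let us also recall that subspaces of $1$-Plichko spaces need not be Plichko at all, by an example of Kubi\'s \cite{Kubis subspace}.\smallskip

The paper is arranged as follows. Section \ref{Sec: prelim} collects the definitions and the known results that we use. Theorem \ref{MTh: B} is proved in Section \ref{Sec: B}. In Section \ref{Sec: A} we deal with spaces containing $\ell_1(\omega_1)$, prove Theorem \ref{MTh: A}, and draw some consequences. Section \ref{Sec: C}, which is independent of the previous two, contains the proof of Theorem \ref{MTh: C}. Proofs end with \qedsymbol, and proofs of claims inside them with $\square$.

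\section{Preliminary definitions and results}\label{Sec: prelim}
\subsection{General conventions}
All Banach spaces are real. Subspaces, and in particular hyperplanes, are closed and linear, unless they are subspaces of a dual space. A subspace is \emph{$1$-complemented} if it is the range of a projection of norm at most $1$.

An \emph{M-basis} of $\X$ is a biorthogonal system $\{x_\gamma;f_\gamma\}_{\gamma\in\Gamma}$ whose vectors are linearly dense and whose functionals separate points. The \emph{support} of $f\in\X^*$ is $\{\gamma\colon f(x_\gamma)\neq0\}$. For $0<\lambda\leq1$, a linear subspace $H$ of $\X^*$ is \emph{$\lambda$-norming} if
$$\lambda\|x\|\leq\sup\{|f(x)|\colon f\in H,\ \|f\|\leq1\}\qquad(x\in\X).$$
The M-basis is \emph{$\lambda$-norming} if ${\rm span}\{f_\gamma\}_{\gamma\in\Gamma}$ is $\lambda$-norming, \emph{norming} if this holds for some $\lambda$, and \emph{shrinking} if this span is norm dense in $\X^*$. It is \emph{countably $\lambda$-norming} if the countably supported functionals form a $\lambda$-norming subspace; a space with such an M-basis is called \emph{$\lambda$-Plichko}. A $1$-norming M-basis is clearly countably $1$-norming.

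\subsection{Families of projections}
Let $\mu>\omega$ be the density of $\X$. A \emph{PRI} on $\X$ is a family $(P_\alpha)_{\omega\leq\alpha\leq\mu}$ of projections of norm at most $1$ such that $P_\mu=I$, $P_\alpha P_\beta=P_{\min\{\alpha,\beta\}}$, the density of $P_\alpha\X$ is at most $|\alpha|$, and each map $\alpha\mapsto P_\alpha x$ is norm continuous.

A \emph{$1$-projectional skeleton} \cite{Kubis skeleton} is a family $(P_s)_{s\in S}$ of projections of norm at most $1$ with separable ranges, indexed by an up-directed partially ordered set, such that:
\begin{enumerate}
\item $\X=\bigcup_{s\in S}P_s\X$;
\item $P_sP_t=P_tP_s=P_s$ whenever $s\leq t$;
\item every increasing sequence $(s_n)$ in $S$ has a supremum $s$, and $\bigcup_nP_{s_n}\X$ is dense in $P_s\X$.
\end{enumerate}
Its \emph{induced subspace} is $\bigcup_{s\in S}P_s^*\X^*$.

A Banach space is \emph{WLD} if its dual ball is a Corson compact in the $w^*$ topology, and it is \emph{Asplund} if its separable subspaces have separable duals. We shall use the following known results. Items (i) and (ii) can be found in \cite[Chapters 5 and 6]{HMVZ}, while (iii) is due to Kubi\'s \cite{Kubis skeleton}.

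\begin{theorem}\label{Th: known} \
\begin{enumerate}
\item WCG spaces and subspaces of WLD spaces are WLD. A WLD space has an M-basis, and all its functionals are countably supported with respect to any M-basis. Every non-separable WLD space has a PRI.
\item An Asplund space is WLD if and only if it is WCG, if and only if it has a shrinking M-basis.
\item Every $1$-Plichko space has a $1$-projectional skeleton. If $\X$ has a $1$-projectional skeleton whose induced subspace is $\X^*$, then $\X$ is WLD.
\end{enumerate}
\end{theorem}

We also need Kakutani's theorem \cite{Kakutani}: \emph{a three-dimensional real normed space in which every two-dimensional subspace is $1$-complemented is Euclidean}.

\subsection{Almost every separable subspace}
A \emph{club in $\X$} is a family $\cl$ of countable subsets of $\X$ that is closed under unions of increasing sequences and such that every countable subset of $\X$ is contained in a member of $\cl$. Countable intersections of clubs are clubs. If a countable set $\sigma(F)\subseteq\X$ is assigned to each finite $F\subseteq\X$, then the countable sets closed under $\sigma$ form a club. In particular, there is a club whose members have linear subspaces as closures.

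\begin{definition} A property holds for \emph{almost every} separable subspace of $\X$ if there is a club $\cl$ in $\X$ such that, for each $M\in\cl$, the closure $\overline M$ is a subspace with that property. We say that $\X$ has the \emph{generic projection property} (GPP) if almost every separable subspace of $\X$ is $1$-complemented in $\X$.
\end{definition}

\begin{fact}\label{Fact: skeleton} Let $(P_s)_{s\in S}$ be a $1$-projectional skeleton on $\X$ and $s_0\in S$. Then almost every separable subspace of $\X$ has the form $P_s\X$ for some $s\geq s_0$. In particular, $\X$ has the GPP.
\end{fact}
\begin{proof} By recursion on $|F|$, assign to each finite $F\subseteq\X$ an index $s(F)\geq s_0$ such that $F\subseteq P_{s(F)}\X$ and $s(F')\leq s(F)$ for $F'\subseteq F$. Let $\sigma(F)$ be a countable dense subset of $P_{s(F)}\X$. If $M$ is countable and closed under $\sigma$, write it as an increasing union of finite sets $F_n$. Then $\overline M=P_s\X$ for $s=\sup_ns(F_n)$.
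\end{proof}

\begin{fact}\label{Fact: hyperplane} Let $\Y$ be a hyperplane of $\X$. If almost every separable subspace of $\Y$ has a certain property, then $E\cap\Y$ has that property for almost every separable subspace $E$ of $\X$.
\end{fact}
\begin{proof} Write $\Y=\ker\psi$ and pick $w$ with $\psi(w)=1$. If $\cl$ is a club in $\Y$, the countable sets $M\subseteq\X$ with $M\cap\Y\in\cl$ form a club in $\X$. If $M$ is also closed under $x\mapsto x-\psi(x)w$, then $M\cap\Y$ is dense in $\overline M\cap\Y$.
\end{proof}

\section{The proof of Theorem \ref{MTh: B}}\label{Sec: B}
\subsection{Orthogonality to a generic separable subspace}
For a subspace $E$ of $\X$, let
$$N(E):=\{y\in\X\colon\|u+y\|\geq\|u\|\text{ for all }u\in E\}.$$
This set is closed and stable under scalar multiples, it decreases as $E$ grows, and $N(E)\cap E=\{0\}$. A projection $P$ onto $E$ has norm at most $1$ exactly when $\ker P\subseteq N(E)$. In general $N(E)$ is not stable under addition.

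The one-sided derivative of the norm is
$$\tau(u,y):=\lim_{t\to0^+}\frac{\|u+ty\|-\|u\|}{t}=\inf_{t>0}\frac{\|u+ty\|-\|u\|}{t}.$$
It is sublinear in $y$ and upper semicontinuous in $u$. Moreover,
\begin{equation}\label{Eq: convexity}
\|u+ty\|\geq\|u\|+t\,\tau(u,y)\qquad(t\geq0),
\end{equation}
and $\tau(u,y)\geq0$ whenever $u\in E$ and $y\in N(E)$.

The first half of the next proof is a transfinite variant of the familiar construction of $\ell_1$ from an octahedral norm, \emph{cf}.\ \cite[\S~III.2]{DGZ}. In our setting a local and one-sided estimate is enough.

\begin{proposition}\label{Prop: smooth} Suppose that $\X$ contains no isomorphic copy of $\ell_1(\omega_1)$. Then almost every separable subspace $E$ of $\X$ has the following property:
\begin{equation}\label{Eq: S}\tag{S}
\text{for each }y\in N(E),\text{ the set }\{u\in E\colon\tau(u,y)=0\}\text{ is a dense }G_\delta\text{ in }E.
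\end{equation}
\end{proposition}

\begin{proof} Let $v\in\X$ and let $r,c$ be positive rationals. We call $(v,r,c)$ \emph{rough} if, for every separable subspace $E$ containing $v$, there is a unit vector $y\in N(E)$ such that
\begin{equation}\label{Eq: rough}
\tau(u,y)\geq c\qquad\text{for all }u\in E\text{ with }\|u-v\|<r.
\end{equation}

\begin{claim}\label{Claim: rough} No triple is rough.
\end{claim}
\begin{proof}[Proof of Claim \ref{Claim: rough}]\renewcommand\qedsymbol{$\square$} Suppose that $(v,r,c)$ is rough. By recursion on $\alpha<\omega_1$, let $E_\alpha$ be the closed span of $\{v\}\cup\{y_\beta\colon\beta<\alpha\}$, and choose a unit vector $y_\alpha\in N(E_\alpha)$ that satisfies \eqref{Eq: rough} for $E_\alpha$. Take $\alpha_1<\dots<\alpha_n$ and scalars with $\sum_i|a_i|<r$, and put $u_k:=v+\sum_{i\leq k}a_iy_{\alpha_i}$ for $0\leq k\leq n$. Then $u_{k-1}\in E_{\alpha_k}$ and $\|u_{k-1}-v\|<r$. If $a_k>0$, \eqref{Eq: convexity} and \eqref{Eq: rough} give $\|u_k\|\geq\|u_{k-1}\|+ca_k$. If $a_k\leq0$, we still have $\|u_k\|\geq\|u_{k-1}\|$, because $y_{\alpha_k}\in N(E_{\alpha_k})$. Hence
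$$\Big\|\sum_ia_iy_{\alpha_i}\Big\|\geq\|u_n\|-\|v\|\geq c\sum_ia_i^+.$$
We add this to the same inequality for the scalars $-a_i$ and get
$$\Big\|\sum_ia_iy_{\alpha_i}\Big\|\geq\frac c2\sum_i|a_i|.$$
By homogeneity this holds for all scalars, so $(y_\alpha)_{\alpha<\omega_1}$ is equivalent to the canonical basis of $\ell_1(\omega_1)$. This contradicts our assumption.
\end{proof}

For each triple, choose a separable subspace $E(v,r,c)$ witnessing that it is not rough. If $E\supseteq E(v,r,c)$, then $N(E)\subseteq N(E(v,r,c))$, so no unit vector $y\in N(E)$ satisfies \eqref{Eq: rough} for $E$.

There is a club of sets $M$ such that $E:=\overline M$ is a subspace containing $E(v,r,c)$ for all $v\in M$ and all positive rationals $r,c$. Fix such an $M$ and a unit vector $y\in N(E)$. For each rational $c>0$, the set $\{u\in E\colon\tau(u,y)<c\}$ is open in $E$ and meets every ball centred at a point of $M$, so it is dense in $E$. Since $\tau(\cdot,y)\geq0$ on $E$, the Baire category theorem gives \eqref{Eq: S} for $y$. The case of arbitrary $y\in N(E)$ follows by homogeneity.
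\end{proof}

\begin{lemma}\label{Lemma: linear} If $E$ satisfies \eqref{Eq: S}, then $N(E)$ is a subspace of $\X$. Consequently, every projection onto $E$ of norm at most $1$ has kernel $N(E)$.
\end{lemma}
\begin{proof} Let $y_1,y_2\in N(E)$. For a dense set of $u\in E$ we have $\tau(u,-y_2)=0$, whence
$$\tau(u,y_1+y_2)\geq\tau(u,y_1)-\tau(u,-y_2)\geq0.$$
By \eqref{Eq: convexity}, $\|u+y_1+y_2\|\geq\|u\|$ for these $u$, and so for all $u\in E$. Thus $N(E)$ is linear. The kernel of a projection as in the statement is a complement of $E$ contained in $N(E)$, and $N(E)\cap E=\{0\}$; so the two coincide.
\end{proof}

We can now put the projections together. Define
$$D(\X):=\{\psi\in\X^*\colon\psi\text{ vanishes on }N(E)\text{ for almost every separable subspace }E\}.$$
This is a linear subspace of $\X^*$, since the intersection of two clubs is a club.

\begin{lemma}\label{Lemma: skeleton} Suppose that $\X$ has the GPP and contains no isomorphic copy of $\ell_1(\omega_1)$. Then $\X$ has a $1$-projectional skeleton whose induced subspace contains $D(\X)$.
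\end{lemma}
\begin{proof} Let $\cl$ be a club such that, for $M\in\cl$, the subspace $\overline M$ satisfies \eqref{Eq: S} and is the range of a projection $P_M$ of norm at most $1$. Order $\cl$ by inclusion and let $M\subseteq M'$. Then $P_{M'}P_M=P_M$, as the ranges increase. Also, by Lemma \ref{Lemma: linear},
$$\ker P_{M'}=N(\overline{M'})\subseteq N(\overline M)=\ker P_M,$$
so $P_MP_{M'}=P_M$. The remaining axioms of a skeleton hold because $\cl$ is a club. Finally, each $\psi\in D(\X)$ vanishes on $\ker P_M$ for some $M\in\cl$, and then $\psi=P_M^*\psi$.
\end{proof}

\subsection{Hyperplanes and Kakutani's theorem}
It remains to show that $D(\X)=\X^*$. Let $K(\X)$ be the set of those $\psi\in\X^*$ for which there is $\zeta\in\X^{**}$ with
\begin{equation}\label{Eq: K}
\zeta(\psi)=1\qquad\text{and}\qquad\|f-\zeta(f)\psi\|\leq\|f\|\quad(f\in\X^*).
\end{equation}

\begin{lemma}\label{Lemma: Kakutani} The set $K(\X)\cup\{0\}$ is norm closed. If it is the whole of $\X^*$ and $\dim\X\geq3$, then $\X$ is a Hilbert space.
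\end{lemma}
\begin{proof} Condition \eqref{Eq: K} implies $\|\zeta\|\leq2/\|\psi\|$. Thus, if $\psi_n\in K(\X)$ converge to $\psi\neq0$, the corresponding $\zeta_n$ are bounded. Any of their $w^*$-cluster points satisfies \eqref{Eq: K} for $\psi$.

Now suppose that $K(\X)=\X^*\setminus\{0\}$, and let $F\subseteq\X^*$ be three-dimensional. For non-zero $\psi\in F$, the map $f\mapsto f-\zeta(f)\psi$ is a norm-one projection on $F$ with kernel $\R\psi$. Its adjoint is a norm-one projection of $F^*$ onto the annihilator of $\psi$. Hence every two-dimensional subspace of $F^*$ is $1$-complemented. By Kakutani's theorem $F^*$ is Euclidean, and so is $F$. Therefore the parallelogram law holds in $\X^*$.
\end{proof}

The following is the key step.

\begin{proposition}\label{Prop: key} Suppose that $\X$ contains no isomorphic copy of $\ell_1(\omega_1)$. If $\psi\in\X^*\setminus D(\X)$ and $\ker\psi$ has the GPP, then $\psi\in K(\X)$.
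\end{proposition}

\begin{proof} Put $\Y:=\ker\psi$ and fix $w\in\X$ with $\psi(w)=1$. We apply Proposition \ref{Prop: smooth} to $\Y$ and use Fact \ref{Fact: hyperplane}. We find that, for almost every separable subspace $E$ of $\X$, the subspace $E\cap\Y$ is $1$-complemented in $\Y$ and satisfies \eqref{Eq: S} as a subspace of $\Y$.

Let $F\subseteq\X$ be finite. Since $\psi\notin D(\X)$, we can choose such an $E$ which contains $F\cup\{w\}$ and for which $\psi$ does not vanish on $N(E)$.

\begin{claim}\label{Claim: z} There is $z\in E$ with $\psi(z)=1$ and $\|e-\psi(e)z\|\leq\|e\|$ for all $e\in E$.
\end{claim}
\begin{proof}[Proof of Claim \ref{Claim: z}]\renewcommand\qedsymbol{$\square$} Pick $x\in N(E)$ with $\psi(x)=1$, and a projection $Q$ of $\Y$ onto $E\cap\Y$ of norm at most $1$. As $x-w\in\Y$, we may define
$$z:=w+Q(x-w)\qquad\text{and}\qquad y:=x-z.$$
Then $z\in E$, $\psi(z)=1$, and $y\in\ker Q$. So $\pm y\in N(E\cap\Y)\cap\Y$, and \eqref{Eq: S} gives a dense set of $u\in E\cap\Y$ with $\tau(u,y)=\tau(u,-y)=0$. For these $u$ we also have $\tau(u,\pm x)\geq0$, because $x\in N(E)$. By sublinearity,
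$$\tau(u,z)\geq\tau(u,x)-\tau(u,y)\geq0\qquad\text{and}\qquad\tau(u,-z)\geq\tau(u,-x)-\tau(u,-y)\geq0.$$
By \eqref{Eq: convexity} and density, $\|u+tz\|\geq\|u\|$ for all $u\in E\cap\Y$ and $t\in\R$. It remains to take $u=e-\psi(e)z$ and $t=\psi(e)$.
\end{proof}

Denote by $z_F$ the vector given by the claim. The choice $e=w$ shows that $\|z_F\|\leq2\|w\|$. Let $\zeta\in\X^{**}$ be a $w^*$-cluster point of the net $(z_F)$, the finite sets being directed by inclusion. Then $\zeta(\psi)=1$. For $e\in\X$, $f\in\X^*$, and every $F$ containing $e$, we have
$$|f(e)-f(z_F)\psi(e)|\leq\|f\|\,\|e\|.$$
The same inequality follows with $\zeta(f)$ in place of $f(z_F)$, and this is \eqref{Eq: K}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MTh: B}] Finite-dimensional spaces and Hilbert spaces are WLD, so we may assume that $\X$ is neither. By Lemma \ref{Lemma: Kakutani}, the set $\X^*\setminus(K(\X)\cup\{0\})$ is open and non-empty. By Proposition \ref{Prop: key}, it is contained in the linear subspace $D(\X)$. Therefore $D(\X)=\X^*$, and $\X$ is WLD by Lemma \ref{Lemma: skeleton} and Theorem \ref{Th: known}(iii).

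Now let $\X$ be Asplund; in particular, it does not contain $\ell_1(\omega_1)$. A space with a $1$-norming M-basis has the GPP, by Theorem \ref{Th: known}(iii) and Fact \ref{Fact: skeleton}. So, if $\X$ and its hyperplanes have $1$-norming M-bases, then $\X$ is WLD, hence WCG. Conversely, if $\X$ is WCG, then each of its subspaces is WLD and Asplund. It thus has a shrinking M-basis, which is $1$-norming.
\end{proof}

\begin{remark}\label{Rmk: l1} The assumption on $\ell_1(\omega_1)$ cannot be removed from Theorem \ref{MTh: B}, because $\ell_1(\omega_1)$ and all its hyperplanes have the GPP. Indeed, let $\psi\in\ell_\infty(\omega_1)$. If $\delta<\omega_1$ is large enough, then for each $\gamma\geq\delta$ there is $\gamma'<\delta$ with $|\psi(\gamma')|\geq|\psi(\gamma)|$. Sending each such $e_\gamma$ to a suitable multiple of $e_{\gamma'}$ gives a norm-one projection onto $\ell_1([0,\delta))$ that preserves $\psi$. It restricts to a projection of $\ker\psi$ onto $\ker\psi\cap\ell_1([0,\delta))$, and almost every separable subspace of $\ker\psi$ has this form.
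\end{remark}

\section{Theorem \ref{MTh: A} and other consequences of Theorem \ref{MTh: B}}\label{Sec: A}
\subsection{Spaces that contain \texorpdfstring{$\ell_1(\omega_1)$}{l1}}
In view of Remark \ref{Rmk: l1}, these spaces need a separate argument. We use an obstruction in $\ell_1(\omega_1)$ that survives a small change of the norm. It is provided by the space of cycles of a bipartite graph.

\begin{lemma}\label{Lemma: cycles} There are subspaces $\Y_0\subseteq\Y$ of $\ell_1(\omega_1)$, with $\Y_0$ separable, such that every projection of $\Y$ onto a separable subspace containing $\Y_0$ has norm at least $3/2$.
\end{lemma}

\begin{proof} We regard the branches of the binary tree $2^{<\omega}$ as sets of nodes. Let $\Lambda_0$ be a countable set of branches such that each node lies on infinitely many of them, and let $\Lambda\supseteq\Lambda_0$ be a set of $\omega_1$ branches. We work in $\ell_1(J)$, where $J:=\{(b,t)\colon b\in\Lambda,\ t\in b\}$. We think of its elements as matrices, with rows indexed by branches and columns by nodes.

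For $b\in\Lambda$ and $s,t\in b$, put $\pi_b(s,t):=e_{(b,s)}-e_{(b,t)}$. Let $\Y$ be the closed span of the vectors
$$\pi_b(s,t)-\pi_c(s,t)\qquad(b,c\in\Lambda,\ s,t\in b\cap c),$$
and let $\Y_0$ be the closed span of those with $b,c\in\Lambda_0$. All row sums and all column sums of an element of $\Y$ vanish.

Let $Q$ be a projection of $\Y$ onto a separable subspace containing $\Y_0$. Choose a countable set $\Lambda_1\supseteq\Lambda_0$ of rows that supports the range of $Q$, and a branch $a\in\Lambda\setminus\Lambda_1$. For $s,t\in a$, define
$$v(s,t):=Q\big(\pi_a(s,t)-\pi_b(s,t)\big)+\pi_b(s,t),$$
where $b\in\Lambda_0$ contains $s$ and $t$. This does not depend on $b$, since $Q$ is the identity on $\Y_0$. As $b$ runs through infinitely many branches, $\|v(s,t)-\pi_b(s,t)\|$ tends to $\|v(s,t)\|+2$, provided that $s\neq t$. Hence
\begin{equation}\label{Eq: upper}
\|v(s,t)\|+2\leq4\|Q\|\qquad(s\neq t).
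\end{equation}

Let $o$ be the root of the tree, and put $v_t:=v(t,o)$ for $t\in a\setminus\{o\}$. Using the same $b$ for $o$, $s$, and $t$, we see that $v(s,t)=v_s-v_t$. Write $\|x\|_t$ for the norm of the part of $x$ in the rows $b\in\Lambda_1$ that contain $t$. The matrix $v_t$ is supported by the rows in $\Lambda_1$, its row sums vanish, and its column $t$ has sum $1$. A row with sum zero has norm at least twice the modulus of any of its entries, so
$$\|v_t\|_t\geq2.$$
On the other hand, each branch in $\Lambda_1$ contains only finitely many nodes of $a$. Thus, for each fixed $x\in\ell_1(J)$, $\|x\|_t\to0$ as $t$ moves up along $a$.

By \eqref{Eq: upper}, the $v_t$ are bounded. So, along some infinite set $a'\subseteq a\setminus\{o\}$, they converge coordinatewise to a vector $v\in\ell_1(J)$. Given $\e>0$, choose $s\in a'$ with $\|v\|_s<\e$. Then choose a finite set $F\subseteq J$, lying in rows of $\Lambda_1$ that contain $s$, such that $\|v_s\cut_F\|>2-\e$. If $t\in a'$ is high enough, then no row meeting $F$ contains $t$, $\|v_t\cut_F\|<\e$, and $\|v_s\|_t<\e$. Therefore
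$$\|v(s,t)\|\geq\|(v_s-v_t)\cut_F\|+\|v_s-v_t\|_t\geq4-3\e.$$
Together with \eqref{Eq: upper}, this gives $\|Q\|\geq3/2$.
\end{proof}

\begin{proposition}\label{Prop: l1} If $\X$ contains an isomorphic copy of $\ell_1(\omega_1)$, then some subspace of $\X$ fails the GPP.
\end{proposition}
\begin{proof} We first improve the embedding by James's non-distortion argument \cite{James}. Let $(x_\alpha)_{\alpha<\omega_1}$ be equivalent to the canonical basis of $\ell_1(\omega_1)$. Let $m_\gamma$ be the infimum of $\|\sum a_\alpha x_\alpha\|$ over the finitely supported families with support in $[\gamma,\omega_1)$ and $\sum|a_\alpha|=1$. The function $\gamma\mapsto m_\gamma$ is non-decreasing, so it has a constant value $m>0$ from some $\gamma_0$ on. Choose $\omega_1$ such combinations, with successive supports above $\gamma_0$, each of norm at most $4m/3$. After scaling, they define an operator $T\colon\ell_1(\omega_1)\to\X$ with
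$$\tfrac34\|x\|\leq\|Tx\|\leq\|x\|.$$
Let $\Y_0$ and $\Y$ be as in Lemma \ref{Lemma: cycles}. If $T\Y$ had the GPP, there would be a norm-one projection $P$ of $T\Y$ onto a separable subspace containing $T\Y_0$. But then $\|T^{-1}PT\|\leq4/3<3/2$, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{MTh: A}}

\begin{proof}[Proof of Theorem \ref{MTh: A}] By Theorem \ref{Th: known}, (i) implies (ii) and (iii), and (iii) implies (iv). Fact \ref{Fact: skeleton} shows that (iv) implies (v). If (v) holds, then $\X$ contains no copy of $\ell_1(\omega_1)$, by Proposition \ref{Prop: l1}, so $\X$ is WLD by Theorem \ref{MTh: B}. Thus (i), (iii), (iv), and (v) are equivalent for every Banach space.

Finally, suppose that (ii) holds and that $\X$ is not WLD. Among the subspaces of $\X$ that are not WLD, choose one, $\Y$, of least density $\mu$; then $\mu>\omega$. We shall show that every subspace $\Z$ of $\Y$ is $1$-Plichko. This contradicts the implication (iii)$\Rightarrow$(i) for $\Y$.

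If the density of $\Z$ is less than $\mu$, then $\Z$ is WLD and there is nothing to prove. Otherwise, let $(P_\alpha)_{\omega\leq\alpha\leq\mu}$ be a PRI on $\Z$. For $\alpha<\mu$ the space $P_\alpha\Z$ is WLD, by the minimality of $\mu$. Choose M-bases in $P_\omega\Z$ and in each $(P_{\alpha+1}-P_\alpha)\Z$, and compose their functionals with the corresponding projections. By the continuity of the PRI, the union of these systems is an M-basis of $\Z$. Moreover, for each $\alpha<\mu$, its vectors in $P_\alpha\Z$ form an M-basis of $P_\alpha\Z$, and all its other vectors lie in $\ker P_\alpha$. Theorem \ref{Th: known}(i) then shows that $P_\alpha^*f$ is countably supported, for all $f\in\Z^*$ and $\alpha<\mu$. These functionals form a $1$-norming subspace, because $\|P_\alpha\|\leq1$ and $P_\alpha z\to z$ as $\alpha\to\mu$. Hence $\Z$ is $1$-Plichko.
\end{proof}

\subsection{Further consequences}
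Recall from \cite{AMN} that $\C(\K)$ is WLD if and only if $\K$ is a Corson compact with property (M), \emph{i.e.}, every Radon measure on $\K$ has separable support. We thus obtain the following, with no prior assumption on $\K$.

\begin{corollary} A compact space $\K$ is a Corson compact with property {\rm (M)} if and only if every non-separable subspace of $\C(\K)$ has a PRI.
\end{corollary}

The results of Section \ref{Sec: B} also show that, in the absence of $\ell_1(\omega_1)$, the norm determines the projectional structure. Statements of this kind are classically derived from the smoothness of the norm.

\begin{corollary} Suppose that $\X$ contains no isomorphic copy of $\ell_1(\omega_1)$. Then $\X$ has a $1$-projectional skeleton if and only if it has the GPP, and every $1$-projectional skeleton on $\X$ has induced subspace $D(\X)$.
\end{corollary}
\begin{proof} The equivalence follows from Fact \ref{Fact: skeleton} and Lemma \ref{Lemma: skeleton}. Let $(P_s)_{s\in S}$ be a $1$-projectional skeleton and $s_0\in S$. By Fact \ref{Fact: skeleton}, Proposition \ref{Prop: smooth}, and Lemma \ref{Lemma: linear}, for almost every $E$ there is $s\geq s_0$ with $N(E)=\ker P_s\subseteq\ker P_{s_0}$. This shows that $P_{s_0}^*\X^*\subseteq D(\X)$, and also that each $\psi\in D(\X)$ vanishes on some $\ker P_s$.
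\end{proof}

\section{The proof of Theorem \ref{MTh: C}}\label{Sec: C}
\subsection{The space and its dual}
We give the power set of $\omega_1$ the topology of $\{0,1\}^{\omega_1}$. By \cite[Theorem B]{HRST}, there is a compact family $\K_\varrho$ of subsets of $\omega_1$ such that:
\begin{enumerate}
\item the finite members of $\K_\varrho$ are dense in $\K_\varrho$ and include all singletons;
\item the infinite members of $\K_\varrho$ are exactly the intervals $[0,\alpha)$, $\omega\leq\alpha\leq\omega_1$.
\end{enumerate}
Let $\G$ be the family of all sets $A\cap[\alpha,\beta)$, with $A\in\K_\varrho$ and $\alpha\leq\beta\leq\omega_1$. It is compact, because $\alpha\mapsto[0,\alpha)$ is continuous, and each of its members is a finite set or an interval. We write $G<G'$ if every element of $G$ is smaller than every element of $G'$.

Given $\lambda\in(0,1)$, fix conjugate exponents $p,q\in(1,\infty)$ and $\e>0$ with $(1+\e)2^{1/q}\leq1/\lambda$. Let $\X$ be the completion of $c_{00}(\omega_1)$ in the norm
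$$\|x\|:=\sup\bigg\{\Big(\sum_{i=1}^k\Big|\sum_{\alpha\in G_i}x(\alpha)\Big|^p\Big)^{1/p}\colon G_1<\dots<G_k\text{ in }\G\bigg\}.$$
We identify each functional with the bounded function on $\omega_1$ given by its values on the unit vectors $e_\alpha$. The set
$$S:=\bigg\{\sum_{i=1}^ka_i1_{G_i}\colon G_1<\dots<G_k\text{ in }\G,\ \sum_{i=1}^k|a_i|^q\leq1\bigg\}$$
is contained in $B_{\X^*}$ and determines the norm. By (i), finite sets $G_i$ suffice in the definition of the norm. So the space $H$ of finitely supported functionals is $1$-norming, and the unit vectors form a $1$-norming M-basis. The functional $\p:=1_{[0,\omega_1)}$ has uncountable support, so $\X$ is not WCG, by Theorem \ref{Th: known}(i).

For $\delta<\omega_1$, let $P_\delta$ be the restriction to $[0,\delta)$, and put $\X_\delta:=P_\delta\X$. Since $\G$ is stable under intersections with intervals,
\begin{equation}\label{Eq: lower}
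\|P_\delta x\|^p+\|x-P_\delta x\|^p\leq\|x\|^p\qquad(x\in\X).
\end{equation}
In particular, $\|P_\delta\|\leq1$. Each map $\delta\mapsto P_\delta x$ is norm continuous and eventually equal to $x$. Finally, let $D$ be the closed subspace of $\X^*$ formed by the countably supported functionals.

\begin{lemma}\label{Lemma: dual} $\X$ is an Asplund space and $\X^*=D\oplus\R\p$.
\end{lemma}
\begin{proof} We first show that the $w^*$-closure $\overline S$ of $S$ lies in the norm-closed span $L$ of $\{1_G\colon G\in\G\}$. Let $f$ be the $w^*$-limit of a net $f_j=\sum_ia_{i,j}1_{G_{i,j}}$ in $S$. Rearrange each sum so that $|a_{1,j}|\geq|a_{2,j}|\geq\dots$, and pad it with zero coefficients and empty sets. Passing to a subnet, we may assume that $a_{i,j}\to a_i$ and $G_{i,j}\to G_i\in\G$ for every $i$. The relation $<$ is closed, so for $i\neq i'$ we have $G_i<G_{i'}$ or $G_{i'}<G_i$. As $\sum_i|a_i|^q\leq1$, the series $\sum_ia_i1_{G_i}$ converges in norm. Furthermore, for each $j$ the sets $G_{i,j}$ are disjoint, and $|a_{i,j}|\leq n^{-1/q}$ for $i>n$. Hence $f$ differs from $\sum_{i\leq n}a_i1_{G_i}$ by at most $n^{-1/q}$ at each point of $\omega_1$. So $f$ is the sum of the series, and $f\in L$.

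For $\delta<\omega_1$ there are only countably many sets $G\cap[0,\delta)$ with $G\in\G$. So the restriction of $\overline S$ to $\X_\delta$ is norm separable, and each vector of $\X_\delta$ attains its norm on it. By Rod\'e's theorem \cite{Rode}, a space with a norm separable boundary has a separable dual. Since every separable subspace of $\X$ lies in some $\X_\delta$, $\X$ is Asplund.

In particular, $\X$ does not contain $\ell_1$. By Haydon's theorem \cite{Haydon}, $B_{\X^*}$ is then the norm-closed convex hull of its extreme points, and these lie in $\overline S$ by Milman's theorem. Hence $\X^*=L$. Each $G\in\G$ is countable or co-countable, so $L$ is contained in the closed subspace $D\oplus\R\p$.
\end{proof}

\subsection{M-bases in subspaces}
The idea is that every subspace of $\X$ is, up to one dimension, invariant under many of the projections $P_\delta$. Compare the study of Plichko spaces of continuous functions on ordinals in \cite{Kalenda ordinals}.

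\begin{proof}[Proof of Theorem \ref{MTh: C}] We already know that $\X$ is Asplund and not WCG. Fix a subspace $\Y$ of $\X$. Put $V:=\Y^\perp\cap D$ and let $\Z\subseteq\X$ be the common kernel of the functionals in $V$. By Lemma \ref{Lemma: dual}, $\Y^\perp=V+\R\psi$ for some $\psi\in\X^*$, possibly zero. Thus $\Y=\Z\cap\ker\psi$.

\begin{claim}\label{Claim: invariant} There is a closed unbounded set $C\subseteq\omega_1$ such that $P_\delta\Z\subseteq\Z$ for all $\delta\in C$.
\end{claim}
\begin{proof}[Proof of Claim \ref{Claim: invariant}]\renewcommand\qedsymbol{$\square$} For each $\gamma<\omega_1$, choose a countable set $V_\gamma\subseteq V\cap B_{\X^*}$ that is dense in $V\cap B_{\X^*}$ for pointwise convergence on $[0,\gamma)$. Let $C$ consist of the limit ordinals $\delta$ such that, for all $\gamma<\delta$, the elements of $V_\gamma$ are supported in $[0,\delta)$. If $\delta\in C$ and $f\in V\cap B_{\X^*}$, then $P_\delta^*f$ is in the $w^*$-closure of $\bigcup_{\gamma<\delta}V_\gamma$. Hence $P_\delta^*f\in\Y^\perp\cap D=V$. So $P_\delta^*V\subseteq V$, which gives the claim.
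\end{proof}

For $\delta\in C$, let $\Z^\delta:=\Z\cap\ker P_\delta$; these spaces decrease with $\delta$. We now choose a vector $z\in\Z$ and discard an initial segment of $C$, according to two cases.

If $\psi$ vanishes on some $\Z^\delta$, we put $z:=0$ and arrange that $\psi$ vanishes on $\Z^\delta$ for all $\delta\in C$. Then $P_\delta\Y\subseteq\Y$ for $\delta\in C$.

Otherwise, the function $\delta\mapsto\inf\{\|x\|\colon x\in\Z^\delta,\ \psi(x)=1\}$ is real-valued and non-decreasing on $C$, so it eventually takes a constant value $m>0$. We choose $z\in\Z$ with $\psi(z)=1$ and $\|z\|\leq(1+\e)m$. We then arrange that, for all $\delta\in C$, the infimum equals $m$ and $z\in\X_\delta$.

In both cases, put $Rx:=x-\psi(x)z$ for $x\in\Z$, and define
$$Q_\delta y:=RP_\delta y=P_\delta y+\psi(y-P_\delta y)z\qquad(y\in\Y,\ \delta\in C).$$
Then $Q_\delta$ is a projection of $\Y$ onto $\Y\cap\X_\delta$. Since $P_\delta z=z$ and $Rz=0$, we have $Q_\delta Q_{\delta'}=Q_{\min\{\delta,\delta'\}}$. Each map $\delta\mapsto Q_\delta y$ is norm continuous and eventually equal to $y$. Moreover, by \eqref{Eq: lower} and the choice of $z$,
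\begin{equation}\label{Eq: Q}
\|Q_\delta y\|\leq\|P_\delta y\|+(1+\e)\|y-P_\delta y\|\leq(1+\e)2^{1/q}\|y\|\leq\|y\|/\lambda.
\end{equation}

Let $\delta_0:=\min C$, and let $\delta^+$ denote the successor of $\delta$ in $C$. The projections $Q_{\delta_0}$ and $Q_{\delta^+}-Q_\delta$ ($\delta\in C$) have separable Asplund ranges. Choose a shrinking M-basis in each of these ranges, and compose its functionals with the corresponding projection. The union of these systems is an M-basis of $\Y$. Every functional in $Q_\delta^*\Y^*$ is countably supported with respect to it, so the M-basis is countably $\lambda$-norming, by \eqref{Eq: Q}.

It remains to show that it is norming. Let $W$ be the norm-closed span of its functionals. Since the pieces are shrinking, $W$ contains $Q_{\delta_0}^*\Y^*$ and each $(Q_{\delta^+}-Q_\delta)^*\Y^*$.

\begin{claim}\label{Claim: W} If $g\in H$ and $g(z)=0$, then $g\cut_\Y\in W$.
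\end{claim}
\begin{proof}[Proof of Claim \ref{Claim: W}]\renewcommand\qedsymbol{$\square$} Write $g$ as the sum of $g_0:=P_{\delta_0}^*g$ and of finitely many functionals $g_\delta$, each supported in an interval $[\delta,\delta^+)$ with $\delta\in C$. As $z\in\X_{\delta_0}$, all these functionals vanish at $z$. Hence, for $y\in\Y$, we have $g_0(Q_{\delta_0}y)=g_0(y)$ and $g_\delta(Q_{\delta^+}y-Q_\delta y)=g_\delta(y)$. So their restrictions to $\Y$ belong to $W$.
\end{proof}

If $z=0$, we are done, because $H$ is $1$-norming. Otherwise, pick $h\in H$ with $h(z)=1$. For $f\in H$ with $\|f\|\leq1$, the functional $g:=f-f(z)h$ satisfies the hypothesis of Claim \ref{Claim: W}, has norm at most $1+\|z\|\|h\|$, and $g(y)=f(y-h(y)z)$. Since $R(y-h(y)z)=y$ for $y\in\Y$, the supremum of $|g(y)|$ over all such $f$ equals
$$\|y-h(y)z\|\geq\|y\|/\|R\|.$$
Thus $W$ is norming for $\Y$, and the proof is complete.
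\end{proof}

\end{document}
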